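\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{yhmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dcap}{\wideparen{\mathcal{D}}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\hot}{\widehat{\otimes}}

\begin{document}
\title[Coadmissible direct images without meromorphy]{Coadmissible direct images of connections without meromorphy}
\author{Claude}
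\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which integrable connections on a punctured rigid analytic disk have a coadmissible $\Dcap$-module as their direct image: exactly those of finite irregularity whose $p$-adic exponents are of positive type. Neither meromorphy nor a condition on differences of exponents is assumed.\\
In any dimension, we characterize coadmissibility of the direct image by an estimate, and extend the sufficient condition of Bitoun--Bode to a class of non-meromorphic connections. We also show that finite irregularity is no longer necessary in dimension two.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $K$ of characteristic zero, complete for a non-trivial nonarchimedean absolute value, and let $p\geq 0$ be its residue characteristic. Let $j:U\to X$ be the complement of a hypersurface $\{f=0\}$ in a smooth rigid analytic $K$-variety, and let $\cM$ be an integrable connection on $U$. We ask when $j_*\cM$ is a coadmissible module over the sheaf $\Dcap_X$ of Ardakov--Wadsley \cite{AW}.

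Bitoun and Bode \cite[Theorem 1.2]{BB} proved that it is if $\cM$ comes from a meromorphic connection whose $b$-functions have only roots of positive type. For the connection $\cO_Ux^\lambda$ on the punctured disk, they showed that positive type is also necessary \cite[Theorem 1.3]{BB}. Connections which extend to $X$ are treated in \cite{ABW}, and logarithmic and Gauss--Manin connections in \cite{BW}. The direct images of \cite[Theorem 1.2]{BB} have finite length by \cite{Rei}, and coadmissibility of such direct images is built into Bode's definition of holonomicity \cite{Bode}.

The connections in these results are all meromorphic. Since $j_*\cM$ depends on $\cM$ alone, one would like a criterion which applies to every connection on $U$. Our main result provides one for curves.

\begin{theorem}\label{introdisk}
Let $X=\Sp K\langle x\rangle$ and let $\cM$ be any integrable connection on $U=X\setminus\{0\}$. Then $j_*\cM$ is a coadmissible $\Dcap_X$-module if and only if
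\begin{enumerate}[(i)]
\item $\cM$ has finite irregularity at $0$, and
\item in case $p>0$, the entries of an exponent of the Robba part of $\cM$ are all of positive type.
\end{enumerate}
\end{theorem}

Finite irregularity means that the generic radius of convergence on $|x|=\rho$ is bounded below by a power of $\rho$ as $\rho\to0$. The Robba part is then the summand of $\cM$ near $0$ on which this radius equals $\rho$. Its exponents are tuples of $p$-adic integers obtained by the construction of Christol--Mebkhout and Dwork \cite{CM,Dw}; see Definition \ref{defexp}. They involve choices, and the theorem holds for every choice. As the question is local and insensitive to extensions of $K$, this settles it for all smooth curves.

When $p=0$, every scalar is of positive type, and the remaining hypothesis of Bitoun--Bode turns out to be necessary.

\begin{corollary}\label{introzero}
Suppose that $K$ is discretely valued and $p=0$. An integrable connection on the punctured unit disk has coadmissible direct image if and only if it comes from a meromorphic connection.
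\end{corollary}

In contrast, for $p>0$ there are connections which satisfy (i) and (ii) and admit no meromorphic structure (Example \ref{exnonmero}).

Now let $X$ be a smooth affinoid of any dimension with free tangent sheaf, and assume $|f|\leq1$. Write $\Dcap(X)=\varprojlim D_n$ for the usual Fr\'echet--Stein presentation and $U=\bigcup U_m$ for the usual affinoid exhaustion (see subsection \ref{setup}).

\begin{theorem}\label{introcrit}
For any integrable connection $\cM$ on $U$, the sheaf $j_*\cM$ is coadmissible if and only if for each $n$ there is an $m$ such that every continuous $\mathcal{D}(X)$-linear map from $\cM(U)$ to a Banach $D_n$-module extends continuously to $\cM(U_m)$.
\end{theorem}

We use this to obtain an explicit sufficient condition.

\begin{theorem}\label{introb}
Let $\cN$ be an integrable connection on $U$, generated over $\cO_U$ by sections $g_1,\dots,g_t$ which satisfy equations
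\[
P_i(s)f^{-s}g_i=b_i(s)f^{-s-1}g_i,\qquad P_i\in\mathcal{D}(X)[s],\quad b_i\in K[s]\text{ monic}.
\]
Let $\cE$ be a connection on a punctured disk $0<|x|<\epsilon$, $\epsilon>1$, which satisfies the Robba condition. If $p>0$, let $(\lambda_1,\dots,\lambda_r)$ be an exponent of $\cE$, and assume that $\beta+\lambda_1,\dots,\beta+\lambda_r$ are of positive type for every root $\beta$ of $b_1\cdots b_t$. Then $j_*(\cN\otimes f^*\cE)$ is coadmissible.
\end{theorem}

Meromorphic connections satisfy such equations by \cite[Th\'eor\`eme 3.1.1]{MN}, so taking $\cE$ trivial recovers the coadmissibility assertion of \cite[Theorem 1.2]{BB}. In general neither $\cN$ nor $\cE$ has to be meromorphic.

We do not obtain an explicit classification in dimension greater than one. Example \ref{exsurface} shows that the direct analogue of Theorem \ref{introdisk} is false there, because finite irregularity is not necessary.

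Section 2 proves Theorem \ref{introcrit}, and section 3 collects what we need on radii and exponents. In section 4 we prove Theorem \ref{introb} by combining the iteration of the functional equation from \cite[section 4]{BB} with Dwork's approximate eigenbases. Theorem \ref{introdisk} is proved in section 5. The main step is to show that coadmissibility forces a Fourier transform of $\cM$ to have finite rank, from which finite irregularity follows. Corollary \ref{introzero} is deduced in the appendix.

\section{General setup}
\subsection{Spaces and seminorms}\label{setup}
We use the framework of \cite[section 2]{BB}; see \cite{Ard} for the foundations when $K$ is not discretely valued. Fix $\pi\in K$ with $0<|\pi|<1$. Let $X=\Sp A$ be a smooth affinoid with free tangent sheaf, $\cA\subset A$ an affine formal model containing $f$, and $\partial_1,\dots,\partial_d$ a basis of a free Lie lattice. Put $D=\mathcal{D}(X)$. The subring generated by $\cA$ and the $\pi^n\partial_i$ is
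\[
D_n^\circ=\sum_{\alpha\in\mathbb{N}^d}\pi^{n|\alpha|}\partial^\alpha\cA .
\]
We write $D_n$ for the completion of $D$ with respect to this lattice.

Let $U_m=\{|f|\geq|\pi|^m\}$, let $\cM$ be an integrable connection on $U=\bigcup U_m$, and put $M=\cM(U)$. Choose a Banach norm $\|\cdot\|_m$ on the finite $\cO(U_m)$-module $\cM(U_m)$ for which $\cA$ acts with norm at most $1$. These norms make $M$ a Fr\'echet space. Since $U$ is quasi-Stein, $M$ has dense image in each $\cM(U_m)$.

\begin{definition}
An \textbf{$n$-seminorm} on $M$ is a continuous ultrametric seminorm $q$ such that $q(Pv)\leq q(v)$ for all $P\in D_n^\circ$ and $v\in M$. We say that $\cM$ satisfies \textbf{condition (C)} if for each $n$ there is an $m$ such that every $n$-seminorm is bounded by some multiple of $\|\cdot\|_m$.
\end{definition}

This is the condition in Theorem \ref{introcrit}. The largest $n$-seminorm below $\|\cdot\|_k$ is
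\begin{equation}\label{qnk}
q_{n,k}(v)=\inf\Big\{\max_\alpha|\pi|^{-n|\alpha|}\|v_\alpha\|_k:\ v=\sum_{\text{finite}}\partial^\alpha v_\alpha,\ v_\alpha\in M\Big\},
\end{equation}
so it is enough to test (C) on the $q_{n,k}$. In particular, a direct sum satisfies (C) if and only if both summands do. The $\partial_i$ are bounded on $\cM(U_k)$, so $\|\cdot\|_k$ is itself an $n$-seminorm for large $n$.

\subsection{A criterion for coadmissibility}
We need a familiar form of the finiteness argument of Schwartz and Kiehl.

\begin{lemma}\label{nak}
Let $B$ be a Banach algebra with unit ball $B^\circ$, and $E$ a Banach $B$-module. If there is a null sequence $(y_l)$ in $E$ such that the closure $W$ of $\sum B^\circ y_l$ is open, then finitely many $y_l$ generate $E$.
\end{lemma}
\begin{proof}
Choose $l_0$ with $y_l\in\pi W$ for $l>l_0$. The submodule $\sum_{l\leq l_0}B^\circ y_l+\pi W$ is open, hence closed, hence equal to $W$. As $W$ is bounded and $B^\circ$ is complete, iteration gives $W=\sum_{l\leq l_0}B^\circ y_l$.
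\end{proof}

The following result contains Theorem \ref{introcrit}.

\begin{theorem}\label{crit}
These conditions are equivalent:
\begin{enumerate}[(i)]
\item $\cM$ satisfies (C);
\item $M$ is coadmissible over $\Dcap(X)$;
\item $j_*\cM$ is coadmissible over $\Dcap_X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Given $n$, take $m$ as in (C). The seminorms $q_{n,k}$ with $k\geq m$ are then equivalent, and they dominate every $n$-seminorm. Let $M_n$ be the corresponding Hausdorff completion of $M$. The map $M\to M_n$ is universal among continuous $D$-linear maps to Banach $D_n$-modules, and it extends to $\iota:\cM(U_m)\to M_n$.

Choose finitely many generators $e_i$ of $\cM(U_{m+1})$. The closed $\cA$-span of the sections $(\pi^{m+1}/f)^le_i$, $l\geq0$, is open in $\cM(U_{m+1})$. Since $q_{n,m+1}$ defines the topology of $M_n$, the closed $D_n^\circ$-span of their images under $\iota$ is open in $M_n$. These sections tend to zero in $\cM(U_m)$, so $M_n$ is finitely generated by Lemma \ref{nak}.

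The finitely generated module $D_n\otimes_{D_{n+1}}M_{n+1}$ has the same universal property as $M_n$, so the two are isomorphic. Finally, $M$ is complete and its topology is defined by the $n$-seminorms for varying $n$, so $M=\varprojlim M_n$. This proves (ii).

Assume (ii), and put $M_n=D_n\otimes_{\Dcap(X)}M$. A continuous $D$-linear map from $M$ to a Banach $D_n$-module $E$ is $\Dcap(X)$-linear. It therefore factors through a map $M_n\to E$, which is bounded as $M_n$ is finitely generated. Taking $E=\cM(U_k)$ shows that the canonical topology of the coadmissible module $M$ is finer than the given Fr\'echet topology. By the Open Mapping Theorem they agree. Hence $M\to M_n$ is bounded for some $\|\cdot\|_m$, and (i) follows.

Still assuming (ii), let $Y\subset X$ be an affinoid subdomain. Because the two topologies agree, \cite[Proposition 2.11]{BB} identifies both sides of
\[
\Dcap(Y)\hot_{\Dcap(X)}M\to\cM(Y\cap U)
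\]
with $\cO(Y)\hot_AM$; that proposition applies to any coadmissible module on $U$. This gives (iii). Conversely, (iii) implies (ii) by \cite[Theorem 8.4]{AW}.
\end{proof}

\subsection{Change of ground field}
\begin{lemma}\label{base}
Let $K'/K$ be an extension of complete valued fields. Then $\cM$ satisfies (C) if and only if its base change $\cM'$ does.
\end{lemma}
\begin{proof}
Give $\cM(U_k)\hot K'$ the tensor product norm, and define $q'_{n,k}$ by \eqref{qnk}. The space $M\otimes K'$ is dense in the global sections of $\cM'$, and $q'_{n,k}(v\otimes a)\leq|a|q_{n,k}(v)$. So (C) passes to $\cM'$.

Conversely, let $v\in M$ and $v=\sum\partial^\alpha v'_\alpha$ over $K'$. Approximating the $v'_\alpha$ with $\alpha\neq0$ and adjusting $v'_0$, we can move all $v'_\alpha$ into $M\otimes V$ by an arbitrarily small change, where $V\subset K'$ is a finite-dimensional $K$-subspace containing $1$. There is a $K$-linear projection $V\to K$ of norm at most $2$. Applying it gives $q_{n,k}(v)\leq2q'_{n,k}(v)$.
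\end{proof}

\emph{In sections 3--5 we therefore assume that $K$ is algebraically closed and spherically complete, with $|K^\times|=\mathbb{R}_{>0}$.} Over a general field, exponents are formed after any base change of this kind. If $p>0$ we normalize $|p|=1/p$ and put $\omega=p^{-1/(p-1)}$. If $p=0$ we put $\omega=1$.

\section{Radii and exponents}
For an interval $I\subset(0,\infty)$, let $\cO(I)$ be the ring of analytic functions on $\{|x|\in I\}$. Vector bundles on this space are free, as $K$ is spherically complete \cite{Laz}. A connection is thus a free $\cO(I)$-module $N$, of rank $r$ say, with an action of $\partial=\mathrm{d}/\mathrm{d}x$. We put $\theta=x\partial$, and write $N(J)$ for the sections over a subinterval $J$.

Given a basis $e_1,\dots,e_r$, let $|v|_\rho$ be the largest $\rho$-Gauss norm of a coordinate of $v$, and let $|v|_{[\sigma,\rho]}=\max(|v|_\sigma,|v|_\rho)$. We write $v=v_++v_-$ for the splitting of the coordinates into non-negative and negative powers of $x$. Then $v_+$ extends inwards and $v_-$ extends outwards, with
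\begin{equation}\label{split}
|v_+|_\sigma\leq|v|_\rho\quad(\sigma\leq\rho),\qquad |v_-|_\sigma\leq|v|_\rho\quad(\sigma\geq\rho).
\end{equation}

\subsection{Finite irregularity}
Let $F_\rho$ be the completion of $K(x)$ for the $\rho$-Gauss norm, and let $R_1(\rho)\leq\dots\leq R_r(\rho)\leq\rho$ be the subsidiary generic radii of convergence of $N\otimes F_\rho$ \cite[Chapter 9]{Ked}. Thus $\omega/R_1(\rho)$ is the spectral radius of $\partial$ on $N\otimes F_\rho$. The multiset of radii is additive in short exact sequences, and $R_1$ of a tensor product is at least the minimum of $R_1$ of the factors. We say that $N$ satisfies the \textbf{Robba condition} if $R_1(\rho)=\rho$ for all $\rho\in I$. We use the following results, which do not require $K$ to be algebraically closed.
\begin{enumerate}
\item[(R1)] The function $-\log(R_1\cdots R_i)$ of $\log\rho$ is continuous, convex and piecewise affine, with slopes in $\frac1{r!}\mathbb{Z}$ (\cite[Theorem 11.3.2]{Ked}, \cite[\S2.2]{KX}).
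\item[(R2)] If $I$ is open, this function is affine on $I$, and $R_i<R_{i+1}$ on $I$, then $N$ has a unique direct sum decomposition separating the first $i$ radii from the others (\cite[Theorem 12.4.2]{Ked}, \cite[\S2.3]{KX}).
\item[(R3)] The module $N\otimes F_\rho$ is a direct sum of modules each having all its radii equal. If a cyclic vector of a differential module over $F_\rho$ has minimal polynomial $P(\partial)$, then those $\omega/R_i$ which exceed $1/\rho$ are, with multiplicity, those absolute values of roots of $P$ which exceed $1/\rho$ (\cite[Theorem 10.6.2, Corollary 6.5.4]{Ked}).
\item[(R4)] If $p=0$, $I$ is open and $N$ satisfies the Robba condition, then $\theta$ acts by a constant matrix in some basis (\cite[\S3.3]{Ked2}).
\end{enumerate}
Statements (R2) and (R4) pass from annuli to $I=(0,\epsilon)$ by exhaustion. For (R2) use uniqueness. For (R4), two such bases differ by an invertible matrix over $K[x^{\pm1}]$, so a basis on one subannulus extends to all larger ones.

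\begin{definition}
A connection on a punctured disk has \textbf{finite irregularity} if there is a real number $c$ with $R_1(\rho)\geq\rho^c$ for all small $\rho$.
\end{definition}

\begin{lemma}\label{decomp}
Let $N$ have finite irregularity. For small $\epsilon$, all $\log R_i$ are affine in $\log\rho$ on $(0,\epsilon)$, and
\[
N((0,\epsilon))=N^{\mathrm{Rob}}\oplus N',
\]
where $N^{\mathrm{Rob}}$ satisfies the Robba condition and all radii of $N'$ are less than $\rho$. Moreover $\partial$ is bijective on $N'((0,\epsilon'))$ for every $\epsilon'\leq\epsilon$.
\end{lemma}
We call $N^{\mathrm{Rob}}$ the \textbf{Robba part} of $N$.
\begin{proof}
As functions of $-\log\rho$, the functions in (R1) have non-decreasing slopes which are bounded above and lie in a discrete set. So they are eventually affine, and (R2) gives the decomposition.

The last assertion is also standard. A non-zero horizontal section of $N'$ would contribute a radius $\rho$, so $\partial$ is injective. Given a section $v$ of $N'$ over $(0,\epsilon')$, form the extension $N'\oplus\cO e$ of $\cO$ by $N'$ with $\partial e=v$. By (R2) it has a decomposition separating the radius $\rho$ from the others. There are no non-zero maps between modules without a common radius, so this splits the extension. Thus $e-u$ is horizontal for some section $u$ of $N'$, and $v=\partial u$.
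\end{proof}

\subsection{Exponents}
Let $p>0$ in this subsection. A scalar $\lambda$ is \textbf{of positive type} if there is an integer $L\geq1$ such that $|\lambda-l|>p^{-Ll}$ for all large integers $l$. By \cite[Definition 3.1, Lemma B.2]{BB}, this is the notion used there, and it implies that for every large $l_0$ there is an $H$ with
\begin{equation}\label{prod}
\prod_{l_0\leq k<l}|\lambda-k|\geq H^{-l}\qquad(l>l_0).
\end{equation}
For $\lambda\in\mathbb{Z}_{\geq0}$, this bound follows instead from $|l!|\geq\omega^l$.

Let $N$ satisfy the Robba condition on $I=(0,\epsilon)$, and fix a basis $e_1,\dots,e_r$. The Dwork--Robba theorem (\cite{DR}, \cite[\S IV.3]{DGS}) bounds the operators $\binom{\theta}{k}=x^k\partial^k/k!$ by
\begin{equation}\label{DR}
\left|\tbinom{\theta}{k}v\right|_\rho\leq C_\rho(k+1)^{r-1}|v|_\rho .
\end{equation}
Let $LA_h$ be the Banach algebra of functions $\varphi:\Zp\to K$ which are analytic on each coset of $p^h\Zp$, with $|\varphi|_{(h)}$ the maximum of the Gauss norms on these cosets. By Amice's theorem \cite{Am}, the polynomials $\lfloor k/p^h\rfloor!\binom zk$ form an orthonormal basis of $LA_h$. Since $(l+1)^{r-1}|l!|$ is bounded, \eqref{DR} shows that substitution of $\theta$ in polynomials extends to an action of $LA_h$ on each $N(J)$, with
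\begin{equation}\label{calc}
|\varphi(\theta)v|_\rho\leq C_\rho\,p^{(r-1)h}|\varphi|_{(h)}|v|_\rho,\qquad \varphi(\theta)x^l=x^l\varphi(\theta+l).
\end{equation}
Here and below $C_\rho$ is independent of $h$.

Let $\Pi_{a,h}$ be the projector given by the characteristic function of $a+p^h\Zp$. For $\lambda\in\Zp^r$, let $\Delta_h(\lambda)\in\cO(I)$ be the determinant of the sections $\Pi_{\lambda_1,h}e_1,\dots,\Pi_{\lambda_r,h}e_r$ in the basis $(e_i)$.

\begin{definition}[{compare \cite{Dw}, \cite[\S13.5]{Ked}}]\label{defexp}
We call $\lambda\in\Zp^r$ an \textbf{exponent} of $N$ if, for some basis, the constant coefficient of the Laurent series $\Delta_h(\lambda)$ has absolute value at least $1$ for every $h$.
\end{definition}

Exponents exist. Indeed $\Delta_0=1$, and $\Delta_h(\lambda)$ is the sum of the $\Delta_{h+1}(\lambda')$ over the classes $\lambda'$ modulo $p^{h+1}$ which lift $\lambda$ modulo $p^h$, so $\lambda$ can be chosen digit by digit. The next lemma is Dwork's argument. What matters for us is that $\lambda$ and $c$ do not depend on $J$.

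\begin{lemma}\label{basis}
Let $\lambda$ be an exponent for the basis $(e_i)$. Put $v_{h,i}=\Pi_{\lambda_i,h}e_i$ and $c=r^2$. Given a compact interval $J\subset I$, the $v_{h,i}$ form a basis of $N(J)$ for all large $h$. If $y\in N(J)$ is expanded as $y=\sum_{i}\sum_{l\in\mathbb{Z}}y_{i,l}x^{-l}v_{h,i}$, then for $\rho\in J$
\[
|v_{h,i}|_\rho\leq C_\rho p^{ch},\qquad |y_{i,l}|\leq C_\rho p^{ch}\rho^l|y|_\rho .
\]
\end{lemma}
\begin{proof}
By \eqref{calc} we have $|v_{h,i}|_\rho\leq C_\rho p^{(r-1)h}$, so $1\leq|\Delta_h(\lambda)|_\rho\leq C_\rho p^{ch}$. Apply this on a compact interval containing $J$ in its interior. By convexity the slopes of $\log|\Delta_h(\lambda)|_\rho$ near $J$ are $O(h)$, so $\Delta_h(\lambda)$ has $O(h)$ zeros with $|x|\in J$.

If $\zeta^{p^h}=1$, the function $z\mapsto\zeta^z$ defines an automorphism of $N$ which is semilinear over $x\mapsto\zeta x$ and has the $v_{h,i}$ as eigenvectors. So the zeros come in orbits of size $p^h$, and for large $h$ there are none. The bound on $y_{i,l}$ now follows from Cramer's rule.
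\end{proof}

\section{Extensions of connections with a functional equation}
Let $X$, $f$ and $\cM$ be as in subsection \ref{setup}.

\begin{lemma}\label{gen}
Suppose that $g_1,\dots,g_t\in M$ generate $\cM$ over $\cO_U$. Assume that for each $n$ there is an $H$ such that $q(f^{-a}g_i)=O(H^a)$ as $a\to\infty$, for every $i$ and every $n$-seminorm $q$. Then $\cM$ satisfies (C).
\end{lemma}
\begin{proof}
Choose $m$ with $|\pi|^mH\leq1$. Let $E$ be the completion of $M$ for an $n$-seminorm, and take $k\geq m$ such that $M\to E$ extends to $\cM(U_k)$. As $\cO(U_m)=A\langle T\rangle/(fT-\pi^m)$, the map $A[f^{-1}]^t\to E$ given by the $g_i$ extends continuously to $\cO(U_m)^t$. By density, its restriction to $\cO(U_k)^t$ is the composite $\cO(U_k)^t\to\cM(U_k)\to E$. So it kills the relations among the $g_i$ over $U_k$, which are dense in the relations over $U_m$. It therefore induces a continuous map $\cM(U_m)\to E$ extending $M\to E$.
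\end{proof}

\begin{proof}[Proof of Theorem \ref{introb}]
Put $\cM=\cN\otimes f^*\cE$. Fix $n$, an $n$-seminorm $q$, and one of the generators $g$ of $\cN$, with its operator $P$ and polynomial $b$. In this proof, constants $C$ may depend on $q$, while constants $H\geq1$ may not. Neither depends on the integers $a$, $h$, $l$. By Lemma \ref{gen} and Theorem \ref{crit}, it suffices to show
\begin{equation}\label{goal}
q(g\otimes x^{-a}e)\leq CH^a
\end{equation}
for large $a$ and for $e$ in a basis of $\cE$.

The seminorm $q$ extends continuously to some $\cM(U_k)$. With $\sigma=|\pi|^k$, we have $q(g\otimes u)\leq C|u|_{[\sigma,1]}$ for $u\in\cE([\sigma,1])$. Fix a large integer $l_0$, independently of $q$, and for $l>l_0$ put
\[
B_l(s)=b(s+l-1)\cdots b(s+l_0),\qquad \sum_\nu Q_{l,\nu}s^\nu=P(s+l-1)\cdots P(s+l_0).
\]
Then $\sum_\nu Q_{l,\nu}s^\nu f^{-s-l_0}g=B_l(s)f^{-s-l}g$, and the $Q_{l,\nu}\in D$ have norm at most $H^l$ in $D_n$. For a section $u$ of $\cE$, the chain rule shows that
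\[
\cN(U)[s]f^{-s}\to M,\qquad s^\nu f^{-s}g'\mapsto g'\otimes(-\theta)^\nu u,
\]
is $D$-linear. Applying it to the preceding identity gives
\begin{equation}\label{iter}
q\big(g\otimes x^{-l}B_l(-\theta)u\big)\leq CH^l\max_{\nu\leq l\deg_sP}|\theta^\nu u|_{[\sigma,1]}.
\end{equation}

Suppose first that $p=0$, and let $V$ be the $K$-span of a basis as in (R4). For a root $\beta$ of $b$ and all integers $k'\geq l_0$, the eigenvalues of $k'-\beta-\theta$ on $V$ have absolute value at least $1$. These operators thus have uniformly bounded inverses on $V$. Taking $l=a$ and $u=B_a(-\theta)^{-1}e$ in \eqref{iter} gives \eqref{goal}.

Now let $p>0$, and use a basis which defines the exponent $\lambda$. Choose $L$ and $l_0$ such that \eqref{prod} holds for all the numbers $\beta+\lambda_i$, and $|\beta+\lambda_i-k'|>p^{-Lk'}$ for $k'\geq l_0$. Put $h=2La$. For large $a$, Lemma \ref{basis} on $J=[\sigma^2,1]$ gives
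\[
x^{-a}e=\sum_{i,l}y_{i,l}x^{-l}v_{h,i},\qquad |y_{i,l}|\leq Cp^{ch}\min\big(1,\sigma^{2(l-a)}\big).
\]
Let $w$ be the sum of the terms with $l\leq l_0$ or $l\geq2a$. In both ranges $|y_{i,l}x^{-l}|_{[\sigma,1]}\leq Cp^{ch}$, by the first and the second bound respectively. Hence $q(g\otimes w)\leq Cp^{2ch}$.

Let $l_0<l<2a$. The polynomial $B_l(-z)$ is the product of the factors $k'-\beta-z$ with $l_0\leq k'<l$, and $|k'-\beta-\lambda_i|>p^{-h}$ for each of them. So $B_l(-z)$ has constant absolute value on the disk $|z-\lambda_i|\leq p^{-h}$, and this value is at least $H^{-l}$ by \eqref{prod}. Let $\varphi\in LA_h$ be $1/B_l(-z)$ on $\lambda_i+p^h\Zp$ and zero elsewhere, and put $u=\varphi(\theta)e_i$. Then $B_l(-\theta)u=v_{h,i}$. Since $|z^\nu\varphi|_{(h)}\leq H^l$ for all $\nu$, \eqref{calc} and \eqref{iter} give
\[
q(g\otimes x^{-l}v_{h,i})\leq Cp^{ch}H^l .
\]
Altogether $q(g\otimes x^{-a}e)\leq Cp^{2ch}H^{2a}=C(p^{4cL}H^2)^a$, which proves \eqref{goal}.
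\end{proof}

\section{Connections on the punctured unit disk}
Let $X=\Sp K\langle x\rangle$ and $f=x$, and fix a basis $e_1,\dots,e_r$ of $M$. By \eqref{qnk}, condition (C) says that for every $\eta>0$ there is a $\delta\in(0,1]$ with the following property. For every $\sigma\in(0,1]$ there is a $C$ such that each $v\in M$ is a finite sum
\begin{equation}\label{diskC}
v=\sum_l\partial^lv_l,\qquad v_l\in M,\quad \eta^l|v_l|_{[\sigma,1]}\leq C|v|_{[\delta,1]}.
\end{equation}

\subsection{Necessity of finite irregularity}
The module $Q$ below is an analogue of the local Fourier transform of Laumon \cite{Lau} and Bloch--Esnault \cite{BE}.

\begin{proposition}\label{irr}
If $\cM$ satisfies (C), then it has finite irregularity.
\end{proposition}
\begin{proof}
For $\epsilon<1$, let $\eta(\epsilon)$ be the larger of the operator norms of $\partial$ for $|\cdot|_\epsilon$ and $|\cdot|_1$. Fix $\eta_0>\eta(1/2)$. For a compact interval $J\subset[\eta_0,\infty)$, possibly a point, let $O_J$ be the affinoid algebra of $\{|\xi|\in J\}$, where $\xi$ is a new variable.

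\emph{Step 1: the transform.} Let $Q_{J,\sigma}$ be the quotient of $O_J\hot\cM([\sigma,1])$ by the closure of the image of $\partial-\xi$. It is a completion of $(O_J\otimes_K M)/(\partial-\xi)$, in which $1\otimes\partial^lv=\xi^l\otimes v$. Apply \eqref{diskC} with $\eta=\max J$. It shows that $1\otimes v$ has norm at most $C|v|_{[\delta,1]}$ in $Q_{J,\sigma}$. Hence the quotient seminorms for all $\sigma\leq\delta$ are equivalent. We write $Q_J$ for the common completion and $\iota:M\to Q_J$ for the natural map. This map is universal among continuous $K$-linear maps from $M$ to Banach $O_J$-modules which carry $\partial$ to $\xi$.

\emph{Step 2: if $\min J>\eta(\epsilon)$, then $\|\iota(x^ke_i)\|=O(\epsilon^k)$ as $k\to\infty$.} Take $\sigma\leq\min(\delta,\epsilon)$ and put $v=x^ke_i$. The series $u=-\sum_{l\geq0}\xi^{-l-1}\partial^lv$ converges in $O_J\hot\cM([\epsilon,1])$. It satisfies $(\partial-\xi)u=v$ and $|u|_\epsilon\leq C\epsilon^k$. The element
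\[
y=v-(\partial-\xi)u_+\in O_J\hot\cM([\sigma,1])
\]
represents $\iota(v)$, and equals $(\partial-\xi)u_-$ over $[\epsilon,1]$. By \eqref{split}, the first expression gives $|y|_\sigma\leq C\epsilon^k$ and the second gives $|y|_1\leq C\epsilon^k$.

\emph{Step 3: finite rank.} Choose $a\in K$ with $0<|a|=\sigma<\delta$. The sections $x^ke_i$ ($k\geq0$) and $(a/x)^ke_i$ ($k>0$) form an orthonormal basis of $\cM([\sigma,1])$. Their images in $Q_J$ tend to zero, by Step 2 with $\epsilon=1/2$ and by Step 1 respectively. By Lemma \ref{nak}, finitely many of them generate $Q_J$ over $O_J$.

The operator $\nabla=\mathrm{d}/\mathrm{d}\xi-x$ commutes with $\partial-\xi$, so it induces a connection on $Q_J$. Thus $Q_J$ is torsion-free, hence free, over the principal ideal domain $O_J$. The universal property gives horizontal isomorphisms $O_{J'}\otimes_{O_J}Q_J\cong Q_{J'}$ for $J'\subset J$. So the $Q_J$ define a connection $Q$ of some finite rank $\mu$ on $\{|\xi|\geq\eta_0\}$.

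Let $\nu(\eta)$ be the spectral radius of $\nabla$ on $Q\otimes F_\eta$, with $\nu=0$ if $\mu=0$. We have $\nabla^k\iota(v)=(-1)^k\iota(x^kv)$. Step 2 and the Leibniz rule, applied to the generators above, give
\[
\nu(\eta)\leq\max(\epsilon,1/\eta)\qquad\text{for }\eta>\max(\eta_0,\eta(\epsilon)).
\]
Hence $\nu(\eta)\to0$ as $\eta\to\infty$. If $\mu>0$, then by (R1) $\log\nu$ is a convex function of $\log\eta$ with slopes in $\frac1{\mu!}\mathbb{Z}$. As it tends to $-\infty$, all its slopes are negative. In either case
\begin{equation}\label{decay}
\nu(\eta)\leq C\eta^{-1/\mu!}\qquad(\eta\geq\eta_0).
\end{equation}

\emph{Step 4: return to $\cM$.} Let $\rho\leq1$, put $\eta=\omega/R_1(\rho)$, and suppose that $\eta>\max(\eta_0,1/\rho)$. By (R3), $M\otimes F_\rho$ has a non-zero direct summand $G$ with a cyclic vector $g$ whose minimal polynomial has all its roots of absolute value $\eta$. Give $G$ the norm
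\[
\Big|\sum_{l<\dim G}a_l\partial^lg\Big|=\max_l|a_l|\eta^l .
\]
Then $\partial$ is the sum of the companion matrix, a bijection which multiplies all norms by $\eta$, and of the coefficientwise derivative, which has norm $1/\rho<\eta$. So $\partial$ is bijective on $G$ and $\partial^{\pm1}$ has norm $\eta^{\pm1}$. This makes $G$ a Banach $O_{\{\eta\}}$-module, and the projection $\iota':M\to G$ factors through $Q_{\{\eta\}}$. Choose $i$ with $\iota'(e_i)\neq0$. Then
\[
\rho^k|\iota'(e_i)|=|\iota'(x^ke_i)|=O\big(\|\nabla^k\iota(e_i)\|\big),
\]
so $\rho\leq\nu(\eta)$. With $C$ as in \eqref{decay}, we conclude that for every $\rho\leq1$
\[
\omega/R_1(\rho)\leq\max\big(\eta_0,\ 1/\rho,\ (C/\rho)^{\mu!}\big).\qedhere
\]
\end{proof}

\subsection{The two summands}
\begin{proposition}\label{bij}
If $\partial$ is bijective on $\cM((0,\epsilon'))$ for all small $\epsilon'$, then $\cM$ satisfies (C).
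\end{proposition}
\begin{proof}
Fix $n$ and put $\eta=|\pi|^{-n}$. Let $T$ be the affinoid algebra of $\{|\xi|\leq\eta\}$. Choose $\epsilon<\epsilon'<\omega/\eta$ small, so that $\exp(\pm\xi x)\in T\hot\cO((0,\epsilon'))$. The inverse of $\partial$ on $\cM((0,\epsilon'))$ is continuous by the Open Mapping Theorem. Therefore
\[
u=\exp(\xi x)\,\partial^{-1}\big(\exp(-\xi x)v\big)\in T\hot\cM((0,\epsilon'))
\]
depends continuously on $v\in M$, and $(\partial-\xi)u=v$. In particular there is a $\delta$ with $|u|_\epsilon\leq C|v|_{[\delta,1]}$.

The element $y=v-(\partial-\xi)u_-$ lies in $T\hot M$, and equals $(\partial-\xi)u_+$ over $(0,\epsilon')$. Using the first expression at radius $1$ and the second at radius $\sigma\leq\epsilon$, we get $|y|_{[\sigma,1]}\leq C_\sigma|v|_{[\delta,1]}$ from \eqref{split}.

Let $E$ be the completion of $M$ for an $n$-seminorm $q$. The map $T\hot M\to E$ given by $\sum\xi^lv_l\mapsto\sum\partial^lv_l$ is bounded for some $|\cdot|_{[\sigma,1]}$ and kills the image of $\partial-\xi$. It sends $y$ to $v$, so $q(v)\leq C_q|v|_{[\delta,1]}$, with $\delta$ independent of $q$.
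\end{proof}

\begin{proposition}\label{type}
Let $p>0$, and let $\cM$ be the restriction of a connection on $(0,\epsilon)$, $\epsilon>1$, which satisfies the Robba condition and has exponent $\lambda$. If $\cM$ satisfies (C), then every $\lambda_i$ is of positive type.
\end{proposition}
\begin{proof}
We use a basis which defines $\lambda$. Given $\rho\leq1$, apply \eqref{diskC} to $x^{-1}v$, with $\eta$ at least the norm of $\partial$ on $\cM([\rho,1])$. Put $u=\sum_{l\geq1}\partial^{l-1}v_l$ and $w=xv_0$. We obtain a $\delta$ such that, for all $\sigma\leq\rho$, every $v\in M$ can be written as $v=\theta u+w$ with $|u|_{[\rho,1]}$ and $|w|_{[\sigma,1]}$ at most $C_\sigma|v|_{[\delta,1]}$.

It follows that for each $s\geq1$ there is a $\delta=\delta_s$ such that, for all small $\sigma$, every $v\in M$ can be written as
\begin{equation}\label{theta}
v=\theta^su+w,\qquad u,w\in M,\quad \max\big(|u|_1,|w|_{[\sigma,1]}\big)\leq C_\sigma|v|_{[\delta,1]}.
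\end{equation}
To pass from $s$ to $s+1$, use the previous paragraph with $\rho=\delta_s$, and apply \eqref{theta} to the resulting $u$.

Take $s=3c+1$, with $c$ as in Lemma \ref{basis}. This fixes $\delta$. Next choose an integer $L$ with $p^{-L}<\delta$, and then a small $\sigma<\delta p^{-2cL}$. Suppose that $\lambda_i$ is not of positive type. There are then infinitely many $l\geq1$ with $\lambda_i\equiv l\pmod{p^h}$, where $h=Ll$. For large such $l$, put $v=x^{-l}v_{h,i}$, so that $|v|_{[\delta,1]}\leq Cp^{ch}\delta^{-l}$. Let $\phi$ be the linear form $y\mapsto y_{i,l}$ on $\cM([\sigma,1])$ from Lemma \ref{basis}. Then $\phi(v)=1$.

By \eqref{calc}, $\Pi_{0,h}$ fixes $x^{-l'}v_{h,i'}$ if $\lambda_{i'}\equiv l'\pmod{p^h}$ and kills it otherwise. Hence $\phi\circ\Pi_{0,h}=\phi$. Also by \eqref{calc}, $|\Pi_{0,h}\theta^su|_1\leq Cp^{(c-s)h}|u|_1$. Decompose $v$ as in \eqref{theta}. Lemma \ref{basis} at the radii $1$ and $\sigma$ gives
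\begin{align*}
|\phi(\theta^su)|&\leq Cp^{(3c-s)h}\delta^{-l}=C\,(p^{-L}/\delta)^l,\\
|\phi(w)|&\leq Cp^{2ch}\sigma^l\delta^{-l}=C\,(p^{2cL}\sigma/\delta)^l,
\end{align*}
with $C$ independent of $l$. Both bounds tend to zero, contradicting $\phi(v)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introdisk}]
By Theorem \ref{crit} and Lemma \ref{base}, coadmissibility is equivalent to (C) and is unaffected by our enlargement of $K$. Proposition \ref{irr} shows that (i) is necessary, so assume (i). Choose a decomposition as in Lemma \ref{decomp} and, if $p>0$, any exponent $\lambda$ of the Robba part.

Coadmissibility is local on $X$, and integrable connections are coadmissible. So we may replace $X$ by a smaller closed disk around $0$ and rescale $x$. The decomposition is then defined on $(0,\epsilon)$ with $\epsilon>1$, and $\lambda$ is still an exponent. The summand complementary to the Robba part satisfies (C) by Proposition \ref{bij}.

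If (ii) holds, the Robba part satisfies (C) by Theorem \ref{introb}, applied with $\cN=\cO_U$, $g_1=1$, $P_1=-\partial$ and $b_1=s$. Conversely, if the Robba part satisfies (C), then (ii) holds by Proposition \ref{type}.
\end{proof}

\subsection{Examples}
\begin{example}\label{exone}
Let $\cM=\cO_Ue$ with $\partial e=\psi e$, where $\psi\in\cO(U)$. By (R3), $\cM$ has finite irregularity if and only if $|\psi|_\rho$ is bounded by a power of $1/\rho$ for small $\rho$, that is, if and only if $\psi$ is meromorphic. Near $0$, the holomorphic part of $\psi$ can be removed by an exponential. A pole of order at least two leaves no Robba part. So $j_*\cM$ is coadmissible exactly when $\psi$ is meromorphic and has either a pole of order at least two or a residue of positive type. In particular, non-coadmissible direct images occur over every ground field.
\end{example}

\begin{example}\label{exnonmero}
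Let $p>0$, and take the number $\lambda=\sum_ip^{k_i}$ with $k_1=p$ and $k_{i+1}=p^{2k_i}$, due to Le Bras \cite[section 3]{BB}. It is not of positive type, so there is an infinite set $\Sigma\subset\mathbb{N}$ along which $|\lambda-k|^{1/k}\to0$. On the other hand $\sum_{k_i<h}p^{k_i}\leq\frac23p^h$ for all $h$, so $|\lambda+l|\geq1/(3l)$ for $l\geq1$, and $-\lambda$ is of positive type. Define $\cM$ by
\[
\theta e_1=0,\qquad\theta e_2=-\lambda e_2+\psi e_1,\qquad\psi=\sum_{k\in\Sigma}(\lambda-k)x^{-k}.
\]
It satisfies the Robba condition and has exponent $(0,-\lambda)$, so $j_*\cM$ is coadmissible. We claim that $\cM$ has no meromorphic structure.

Suppose it has one. By (R3) and Fuchs' criterion, near $0$ there is a meromorphic basis in which $\theta$ acts by $\sum_{i\geq0}G_ix^i$, with $G_0$ triangular. After rescaling, $|G_i|\leq1$ for $i\geq1$. By \eqref{DR}, the diagonal entries $\mu_1,\mu_2$ of $G_0$ have polynomially bounded binomial coefficients, so they lie in $\Zp$. In this basis $\Delta_h(\mu_1,\mu_2)$ is a power series with constant term $1$. Thus $(\mu_1,\mu_2)$ is an exponent, and its entries are of positive type by Theorem \ref{introdisk}.

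Let $\sum_k\phi_kx^{-k}$ be the coordinate vector of $e_1$, and put $a_k=\sup_{l\geq k}|\phi_l|$. From
\[
(G_0-k)\phi_k=-\sum_{i\geq1}G_i\phi_{k+i}
\]
we get $a_k\leq C|(\mu_1-k)(\mu_2-k)|^{-1}a_{k+1}$ for large $k$. By \eqref{prod}, $a_{l_0}\leq H^la_l$ for some $l_0$, $H$ and all $l>l_0$. Since $a_l^{1/l}\to0$, we have $a_{l_0}=0$, so $e_1$ is meromorphic.

Units on a punctured disk are meromorphic. Passing to the quotient by $e_1$, we see that some $e_2+ue_1$ is meromorphic, with $u$ analytic on a punctured disk. Applying $\theta+\lambda$ shows that $\psi+(\theta+\lambda)u$ is meromorphic. The coefficient of $x^{-k}$ in $u$ is therefore $-1$ for all large $k\in\Sigma$, which is impossible.
\end{example}

\begin{example}\label{exsurface}
Let $X=\Sp K\langle x,y\rangle$ and $f=x$. Let $\mathcal{F}$ be any connection on the punctured unit disk, with basis $(e_i)$. Let $\cM_0$ be its pullback along $x$, and put $\cM_1=\cM_0\otimes\cO_U\exp(y/x)$. The generators $g_i=e_i\otimes\exp(y/x)$ satisfy
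\[
\partial_y\,x^{-s}g_i=x^{-s-1}g_i .
\]
By Theorem \ref{introb}, $j_*\cM_1$ is coadmissible for every $\mathcal{F}$. On the other hand, if $\cM_0$ satisfies (C), then so does $\mathcal{F}$: evaluate a decomposition $v=\sum\partial_x^k\partial_y^lv_{k,l}$ at $y=0$.

Now take for $\mathcal{F}$ the connection of Example \ref{exone}, with $\psi$ essentially singular. Then $j_*\cM_1$ is coadmissible and $j_*\cM_0$ is not. Yet on each transversal disk $y=\text{const}$, the two connections have the same radius $R_1(\rho)$ for small $\rho$, and neither has finite irregularity.
\end{example}

\appendix
\section{Residue characteristic zero}
Let $K$ be discretely valued with $p=0$. Meromorphic connections have finite irregularity, so Corollary \ref{introzero} follows from Theorem \ref{introdisk} and the next statement. Its proof is the classical Turrittin--Levelt induction, with radii in place of formal slopes.

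\begin{proposition}
A connection $N$ of finite irregularity on a punctured disk has a basis near $0$ in which its matrix is meromorphic.
\end{proposition}
\begin{proof}
Call a connection \emph{elementary} if in some basis $\theta$ acts by $\psi+G$, with a scalar $\psi\in x^{-1}K[x^{-1}]$ and a constant matrix $G$. We first show, by induction on the rank $r$, that $N$ becomes a direct sum of elementary connections after shrinking the disk, making a finite extension of $K$ and adjoining a root of $x$.

The case $r=1$ follows from (R3) as in Example \ref{exone}. Twisting by an elementary connection of rank one does not affect the claim, so we may assume that $\det N$ is trivial. The $\log R_i$ are affine near $0$, as in Lemma \ref{decomp}. If they are not all equal, we use (R2) and induction. If all $R_i$ equal $\rho$, we use (R4). Otherwise, after adjoining a root of $x$, we have $1/R_i=\gamma\rho^{-b}>1/\rho$ for all $i$, with $b\in\mathbb{Z}$.

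Choose a cyclic vector over the fraction field of a closed subannulus, with minimal polynomial $P=\partial^r+\sum_{i\geq1}a_i\partial^{r-i}$. Restrict to an open subannulus on which the non-zero $a_i$ are units. By (R3), $|a_i|_\rho\leq(\gamma\rho^{-b})^i$, with equality for $i=r$. If equality holds for some $\rho$, it holds throughout, and $a_i$ has a dominant monomial $c_ix^{-bi}$. Otherwise put $c_i=0$. Let $a$ be a root of $T^r+\sum c_iT^{r-i}$, so that $|a|=\gamma$, and let $N'$ be $N$ with the derivation $\partial'=\partial-ax^{-b}$.

All radii of $N'$ are at least those of $N$. On our subannulus, the constant term of $P(\partial'+ax^{-b})$ has norm less than $(\gamma\rho^{-b})^r$, so by (R3) some radius is strictly larger there. The function $\sum_i\log(R_i(N)/R_i(N'))$ is convex, non-positive and not identically zero on an open interval, so it is negative everywhere. But $R_1(N')\leq R_1(\det N')=R_1(N)$. Thus the radii of $N'$ are nowhere all equal, and (R2) and induction apply to $N'$. This proves the claim.

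A morphism between elementary connections with different $\psi$ is zero, because the radii of their internal Hom are less than $\rho$ for small $\rho$. If they have the same $\psi$, comparing coefficients shows that a morphism is a matrix of Laurent polynomials. Hence the span of the elementary bases over the field of meromorphic germs is independent of all choices. We may take our extension of the field of meromorphic germs to be Galois. This span is then stable under the Galois group, and descends to a meromorphic structure on $N$.
\end{proof}

\end{document}
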